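\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{paralist}
\usepackage{a4wide}
\usepackage[unicode]{hyperref}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Online Bin Packing with Fragile Objects:\\ Tight Inverse Ackermann Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Bin Packing with Fragile Objects every item has a weight and a
fragility, and the total weight in a bin may not exceed the fragility
of any item in it. The items arrive online and should be packed into
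as few bins as possible. Constant competitive algorithms were known
when the ratio $k$ of the largest to the smallest fragility is
bounded. For the general problem the best lower bound was $2$.

We show that no constant ratio is possible and determine the right
order of growth. On sequences of $n$ items the optimal competitive
ratio is $\Theta(\alpha(\min\{n,k\}))$, where $\alpha$ is the inverse
Ackermann function. More precisely, we give a deterministic algorithm
that knows neither $n$ nor $k$ and uses at most
$(8\alpha(\min\{n,k\})+27)\cdot\OPT$ bins, and we prove a lower bound of
$\alpha(K)-6$ on the ratio for sequences with $n,k\le K$. The lower
bound holds for randomized algorithms and items of unit weight. The
number of bins is unbounded even on sequences that fit into two bins.

We also show that a constant ratio requires an additive term of order
$\log k$, and that this order is tight.
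\end{abstract}

\section{Introduction}

In the problem of \textit{Bin Packing with Fragile Objects},
introduced by Bansal, Liu and Sankar~\cite{BLS}, each item has a weight
$w$ and a fragility $f$, where $0<w\le f$. An item breaks if the total
weight in its bin exceeds its fragility. Thus a set of items fits into
one bin if its weight is at most the smallest fragility in the set. We
want to pack all items using the least number of bins. When all
fragilities are equal, this is classical Bin Packing.

In the \textit{online} version, each item has to be assigned to a bin
for good before the next one is revealed. Throughout the paper $n$ is
the number of items and $k$ is the largest fragility in the input
divided by the smallest one.

The new difficulty is that a single light item may destroy most of the
capacity of a bin. Two examples with unit weights show that the obvious
approaches fail. First, repeat $p$ times a group consisting of one item
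of fragility $p$ followed by $p-1$ items of fragility $p^2$. An
algorithm that opens a bin only when it has to, such as First Fit, uses
one bin for each group, although two bins are enough. Second, send $n$
items of fragilities $2n,4n,\dots,2^n n$. An algorithm that separates
items whose fragilities differ by a factor of two or more uses $n$
bins, although one is enough. A good algorithm therefore has to mix
items of very different fragilities, but only in limited amounts.

\medskip

\textbf{Previous results.}
Bansal et al.~\cite{BLS} studied the offline problem. They gave a
$2$-approximation algorithm and proved a lower bound of $3/2$ on the
approximation ratio (unless $P=NP$), which holds also asymptotically.
Further bounds on the optimum and heuristics are due to Clautiaux et
al.~\cite{CDIK}.

The online problem was studied by Chan, Chin, Ye, Zhang and
Zhang~\cite{CCYZZ}. They proved that the asymptotic competitive ratio
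is at least $2$. They also designed algorithms with a constant
asymptotic ratio for the case when $k$ is bounded by a constant. This
left open whether a constant ratio can be achieved without a bound on
$k$. As far as we know, their lower bound has not been improved since.

\medskip

\textbf{Our results.}
We answer this question in the negative and find the optimal ratio up
to a constant factor. It is governed by the inverse Ackermann function
$\alpha$.

We begin with a special class of inputs that we call narrow. It
contains all sequences that fit into two bins. We show that every
online algorithm, even a randomized one, can be forced to open an
arbitrary number of bins on a sequence of unit-weight items with
$\OPT\le2$ (see Section~\ref{sec:narrowLB}). Consequently neither the
absolute nor the asymptotic ratio is finite. Then we give an algorithm
that packs narrow sequences into $O(\alpha(\min\{n,k\}))$ bins (see
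Section~\ref{sec:narrowUB}).

For arbitrary sequences with $n,k\le K$ we prove a lower bound of
$\alpha(K)-6$ on the absolute ratio (see Section~\ref{sec:genLB}). Our
main positive result is a deterministic algorithm that uses at most
\[
\bigl(8\alpha(\min\{n,k\})+27\bigr)\cdot\OPT
\]
bins on every input and needs no information about the input in
advance (see Section~\ref{sec:genUB}). It divides the input online into
fewer than $2\cdot\OPT$ narrow sequences and a few single items.

Finally, we consider guarantees of the form $R\cdot\OPT+\beta$, where $R$
is a constant and $\beta$ may depend on $k$. Classification by fragility
achieves $\beta=O(\log k)$. We show that $\beta=\Omega(\log k)$ is necessary
for every constant $R$ (see Section~\ref{sec:additive}).

\medskip

\textbf{Related work.}
For classical online Bin Packing the optimal absolute ratio is
$5/3$~\cite{BBDSS}, and the optimal asymptotic ratio lies between $1.54$
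and $1.58$~\cite{BBDELlb,BBDELub}.

Our proofs use several known ideas. Lower bounds for online packing
often keep a shrinking window of possible item sizes, so that the role
of an item in the optimum is decided only after the algorithm has
packed it. See D\'osa and Epstein~\cite{DE} for an example and Balogh et
al.~\cite{BBDELvar} for a general formulation. Our adversary keeps a
shrinking window of fragilities and chooses it at random. Collecting
items in an oversized \textit{pseudo bin} and cutting it into real bins
by Next Fit is a technique of Balogh et al.~\cite{BBDEKT}, used also by
B\"ohm, Sgall and Vesel\'y~\cite{BSV}; Lemma~\ref{l:NF} is the same
pairing argument for fragile items. Our lower bound on the optimum
processes the items in the order of fragility, as does the offline
analysis in~\cite{BLS}.

The inverse Ackermann function is best known from the analysis of
union-find~\cite{Tarjan}. Recursive partitions of a line into blocks
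lead to it also for range queries~\cite{Yao} and for stabbing interval
chains~\cite{AKNSS}. We use no result from these papers, and all our
proofs are self-contained.

\medskip

\textbf{Motivation.}
The problem comes from channel assignment in cellular
networks~\cite{BLS,CCYZZ}. Several calls may share a frequency channel.
Each call adds some noise to the channel and tolerates only a certain
total amount of noise. Calls are items, channels are bins, and the
tolerance is the fragility. Calls have to be served when they are
made, so the problem is naturally online.

The case of unit weights has a particularly simple meaning: users are
to be divided into groups, and each of them names the largest size of
a group that he or she accepts. All our lower bounds hold already in
this case.

\section{Preliminaries and Bounds on the Optimum}\label{sec:prelim}

\textbf{Definitions and notation.}
We write $w(S)$ for the total weight of a set $S$ of items. The
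\textit{load} of a non-empty bin is the total weight of its items and its
\textit{capacity} is their smallest fragility. The load may never exceed
the capacity. Adding an item to a bin can only lower its capacity.

Let $\OPT$ be the minimal number of bins for a given input and let
$\ALG$ be the number of bins used by an online algorithm. For a
randomized algorithm $\ALG$ is the expected number of bins, with the
input fixed in advance. An algorithm is \textit{absolutely
$R$-competitive} on a class of inputs if $\ALG\le R\cdot\OPT$ on all of
them. Its \textit{asymptotic ratio} is the limit, for $M\to\infty$, of
the supremum of $\ALG/\OPT$ over inputs with $\OPT\ge M$.

The algorithm \textit{Next Fit} puts an item into the most recently opened
bin if that bin stays feasible, and into a new bin otherwise.

\begin{lemma}\label{l:NF}
Suppose that all items of a sequence $S$ have fragility at least $y>0$.
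Then Next Fit packs $S$ into fewer than $2w(S)/y+1$ bins, or into a
single bin.
\end{lemma}

\begin{proof}
The items of two consecutive bins do not fit into one bin, so they
weigh more than $y$. If there are $b\ge2$ bins, we can form
$\lfloor b/2\rfloor\ge(b-1)/2$ disjoint such pairs. Hence
$w(S)>y(b-1)/2$.
\end{proof}

\medskip

\textbf{The Ackermann hierarchy and blocks.}
For positive integers $p$ define
\[
A_0(p)=2p,\qquad A_{i+1}(p)=A_i^{(p)}(p),
\]
where $A_i^{(j)}$ is the $j$-fold composition of $A_i$. Thus
$A_1(p)=2^pp$, and $A_{i+1}(p)\ge A_i(p)\ge2p$ for all $i$. Let
\[
a_0=1,\qquad a_{i+1}=A_i(a_i),\qquad
\alpha(x)=\min\{i\ge0 : a_i\ge x\}.
\]
The sequence starts with $1,2,8,A_2(8)$, and
$A_i(2)\le a_{i+1}\le A_{i+1}(2)$ for $i\ge1$. So $\alpha$ is the
inverse Ackermann function; as usual, other versions of the definition
change it by at most an additive constant.

We need three simple estimates. For $x\ge1$ and for integers $r\ge2$,
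\begin{equation}\label{eq:growth}
\alpha(x+1)\le\alpha(x)+1,\qquad a_{r+1}\ge8r^2,\qquad
a_{r+3}\ge (a_{r+2})^r .
\end{equation}
The first follows from $a_{i+1}\ge a_i+1$. For the second,
$a_r\ge2^r\ge2r$ gives $a_{r+1}\ge2^{a_r}a_r\ge4^r\cdot2r\ge8r^2$. For the
third, let $y=a_{r+2}$; then
$a_{r+3}\ge A_2(y)\ge A_1(A_1(y))\ge2^{2^y}\ge y^y\ge y^r$.

The adversary and the algorithm use the same system of real intervals,
called \textit{blocks}. The \textit{top blocks} are $T_h=[a_h,a_{h+1})$ for
$h\ge0$. They partition $[1,\infty)$, and $T_h$ has \textit{level} $h$.
Every block of level $i$ has the form $[p,A_i(p))$ for an integer $p$.
If $i\ge1$, it is partitioned into $p$ blocks of level $i-1$, its
\textit{children}
\[
\bigl[A_{i-1}^{(j)}(p),\,A_{i-1}^{(j+1)}(p)\bigr),\qquad j=0,\dots,p-1 .
\]
We denote the endpoints of a block $Z$ by $\lo(Z)$ and $\hi(Z)$.
Distinct blocks of the same level are disjoint. Every block satisfies
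$\hi(Z)\ge2\lo(Z)$. A block of positive level has $\lo(Z)\ge2$ and
therefore $\hi(Z)\ge4\lo(Z)$. The property that matters most is that
\emph{a block $Z$ of positive level has exactly $\lo(Z)$ children}. So
one bin can hold a unit of weight from each child of $Z$.

\medskip

\textbf{Lower bounds on the optimum.}
In a feasible bin the sum of $w/f$ over all items is at most $1$. This
gives the first bound.

\begin{observation}\label{o:volume}
$\OPT$ is at least the sum of $w/f$ over all items of the input.
\end{observation}

The second bound charges one bin to each range of fragilities that
carries more weight than its left endpoint.

\begin{lemma}\label{l:chain}
Let $0\le x_1\le x_2\le\dots\le x_{s+1}\le\infty$. Let $S_1,\dots,S_s$ be
pairwise disjoint sets of items such that $w(S_i)>x_i$ and all items of
$S_i$ have fragility at most $x_{i+1}$. Then $\OPT\ge s$.
\end{lemma}

\begin{proof}
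Order the bins of an optimal packing by non-decreasing capacity. We
show by induction on $i=1,\dots,s$ that the $i$-th bin exists and has
capacity at most $x_{i+1}$. By the induction hypothesis, the first $i-1$
bins hold weight at most $x_2+\dots+x_i$, which is less than
$w(S_1\cup\dots\cup S_i)$. Thus some item of $S_1\cup\dots\cup S_i$ lies
in a bin with index at least $i$. That bin has capacity at most
$x_{i+1}$, and so has the $i$-th bin.
\end{proof}

Let $x\ge0$ and let $S$ be a set of items of fragility at least $x$. The
\textit{threshold} $\tau_x(S)$ is the smallest $y$ such that the items of
$S$ with fragility at most $y$ weigh more than $x$ in total. If there is
no such $y$, we put $\tau_x(S)=\infty$. We call $S$ \textit{$x$-narrow} if
\[
w(S)\le3\,\tau_x(S),
\]
and we refer to $x$ as the \textit{origin}. For example, if $S$ is packed
into two bins of capacities $x\le y$, then $\tau_x(S)\ge y$ and
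$w(S)\le2y$, so $S$ is $x$-narrow. A set that is not narrow supplies two
sets for Lemma~\ref{l:chain}.

\begin{lemma}\label{l:split}
Let $S$ be a set of items of fragility at least $x$ that is not
$x$-narrow, and let $y=\tau_x(S)$. Then $y$ is the fragility of an item
of $S$. Moreover, $S$ can be partitioned into $S'$ and $S''$ so that
$w(S')>x$, $w(S'')>y$, and all items of $S'$ have fragility at most $y$.
\end{lemma}

\begin{proof}
We have $w(S)>3y$, so $y$ is finite. By its minimality it is the
fragility of an item, and in particular $y\ge x$. Sort $S$ by
non-decreasing fragility and let $S'$ be the shortest prefix of weight
more than $x$. By the definition of $y$, all its items have fragility at
most $y$. Its last item therefore weighs at most $y$, and
$w(S')\le x+y\le2y$. The remaining items weigh more than $y$.
\end{proof}

\section{Algorithms for Narrow Sequences}

\subsection{Lower Bound for All Online Algorithms}\label{sec:narrowLB}

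\begin{theorem}\label{thm:twoBins}
For every integer $r\ge2$ and every deterministic or randomized online
algorithm there is a sequence of unit-weight items with integer
fragilities such that $n,k\le a_{r+2}$, $\OPT\le2$ and $\ALG\ge r-1$.
\end{theorem}

The idea is as follows. Suppose that the algorithm already has some
bins of low capacity. The adversary sends items of high, rapidly
decreasing fragilities. There are so many of them that most have to
avoid the low bins. At a random moment the adversary stops, and the
last item has probably lowered the capacity of one more bin. The game
then continues in the gap between the last two fragilities, and from
the viewpoint of this gap that bin is low as well. The optimum collects
the few last items in one bin and everything else in another. Each gap
must have room for the whole rest of the game, which leads to the
Ackermann hierarchy.

We describe the construction with an additional integer parameter
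$u\ge1$, the \textit{scale}, which is needed in Section~\ref{sec:genLB}.
The construction does not depend on the algorithm.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\bf Round with scale $u$:}
\begin{compactenum}
\item Let $X=T_{r+1}$.
\item Perform the following \textit{phase} $r$ times.
\begin{compactenum}
\item Let $p=\lo(X)$ and let $Y_0,\dots,Y_{p-1}$ be the children of $X$
from left to right. Choose $t\in\{1,\dots,p-1\}$ uniformly at random.
\item For $j=p-1,p-2,\dots,t$ send \textit{batch $j$}, which consists of
$4ru$ items of weight $1$ and fragility $u\lo(Y_j)$. The items of
batch $t$ are called \textit{pins}.
\item Let $X=Y_t$.
\end{compactenum}
\item The \textit{final scale} of the round is $u'=u\lo(X)$.
\end{compactenum}
}}
\end{center}

The level of $X$ drops by one in each phase, from $r+1$ to $1$, so the
round is well defined. The first lemma describes the round from the
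side of the optimum.

\begin{lemma}\label{l:roundOff}
Every outcome of a round has the following properties.
\begin{compactenum}[(i)]
\item There are $4r^2u$ pins, each of fragility at least $8r^2u$.
\item There are at most $4r^2u'$ items, and those that are not pins have
fragility at least $8r^2u'$.
\item All fragilities are at most $ua_{r+2}$. Also, $u'\ge2u$ and
$8r^2u'\le ua_{r+2}$.
\end{compactenum}
\end{lemma}

\begin{proof}
All fragilities lie between $ua_{r+1}$ and $ua_{r+2}$, and there are $r$
batches of pins. Together with~(\ref{eq:growth}) this proves (i) and the
first part of (iii).

Let $X^*$ be the final block and $q=\lo(X^*)$. Then $q\ge a_{r+1}\ge8r^2$.
As $X^*$ has level $1$ and lies in $T_{r+1}$, we get
\[
8r^2u'\le2^qu'=u\hi(X^*)\le ua_{r+2},
\]
which completes (iii). Each phase has fewer than $p\le q$ batches, so
there are at most $r\cdot q\cdot4ru=4r^2u'$ items. An item that is not a
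pin belongs to a batch $j>t$ of its phase. Since $X^*\subseteq Y_t$, its
fragility is $u\lo(Y_j)\ge u\hi(Y_t)\ge u\hi(X^*)\ge8r^2u'$.
\end{proof}

To count the bins of the algorithm, we mark some bins of low capacity.
The marks serve only for the analysis.

\begin{lemma}\label{l:roundOn}
Suppose that a deterministic algorithm has packed some sequence, and that
some of its bins (possibly none) of total capacity at most $2u$ are marked.
If a round with scale $u$ follows, then we can mark further bins so that
the marked bins have total capacity at most $2u'$ after the round and the
expected number of newly marked bins is at least $r-1$.
\end{lemma}

\begin{proof}
We maintain the invariant that between phases the marked bins have
total capacity at most $2u\lo(X)$. It holds at the start of the round.

Consider a phase and condition on everything before it. Imagine that
the algorithm receives all the batches $p-1,\dots,1$. Call a batch
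\textit{absorbed} if all its items go into bins marked before the phase.
These bins can hold at most $2up$ unit items. So the number of absorbed
batches is at most
\[
\frac{2up}{4ru}=\frac{p}{2r}\le\frac{p-1}{r}.
\]
The actual input of the phase is a prefix of the imagined one, and the
algorithm packs it in the same way. The set of absorbed batches does not
depend on $t$. Hence with probability at least $1-1/r$ batch $t$ is not
absorbed. In this case some pin of the phase lies in an unmarked bin,
and we mark one such bin. Otherwise we mark nothing.

The newly marked bin has capacity at most $u\lo(Y_t)$. Since $t\ge1$, we
have $\lo(Y_t)\ge\hi(Y_0)\ge2p$. Thus the total capacity of marked bins
after the phase is at most $2up+u\lo(Y_t)\le2u\lo(Y_t)$, and the
invariant is preserved. Over $r$ phases we mark at least $r(1-1/r)=r-1$
bins in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoBins}]
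Send one round with scale $1$. By Lemma~\ref{l:roundOff}, the pins fit
into one bin, the other items fit into a second bin, and $n,k\le a_{r+2}$.
By Lemma~\ref{l:roundOn}, every deterministic algorithm uses at least
$r-1$ bins in expectation over the input. For a randomized algorithm
this holds for each value of its random bits. By averaging, $\ALG\ge r-1$
for some fixed outcome of the round.
\end{proof}

\begin{corollary}
No deterministic or randomized online algorithm for Bin Packing with
Fragile Objects has a finite absolute or asymptotic competitive ratio,
even for unit weights.
\end{corollary}

\begin{proof}
For any $M$, precede the round by $M$ items of weight $1$ and fragility
$1$. Then $M\le\OPT\le M+2$. Lemma~\ref{l:roundOn} still gives an outcome
with $\ALG\ge r-1$, and $r$ can be chosen arbitrarily large compared to $M$.
\end{proof}

\subsection{Algorithm with Quotas}\label{sec:narrowUB}

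We now pack an $x$-narrow sequence $S$, assuming that the origin $x$ is
given in advance.

Call an incoming item of fragility $f$ \textit{safe} if the items seen so
far (including this one) of fragility less than $2f$ weigh more than $x$
in total. Then $\tau_x(S)<2f$, so $f$ is comparable to the weight of the
whole sequence or larger, and such items are easy to pack together. The
remaining items are \textit{risky}; they may later turn out to be pins.

A risky item weighs at most $x$. In particular, there are no risky items
if $x=0$. If $x>0$, we divide all weights and fragilities by $x$ and so
assume that $x=1$. Then every fragility lies in some top block. We say
that an item \textit{belongs} to the blocks containing its fragility. A
block is \textit{saturated} if the items seen so far that belong to it
weigh more than $1$ in total.

Each block has a quota of one unit of weight. Until the quota is
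exceeded, its items can share a bin with items of its sibling blocks,
since the number of siblings is small compared to their fragilities.
Once a block is saturated, no risky item can arrive to the right of it.
Hence the saturated blocks of one level receive risky items from right
to left. This lets us keep such items in one bin per level for as long
as the total weight stays below the current block. When the total weight
passes the left endpoint of a saturated block, the block gets a bin of
its own. By narrowness, this happens at most twice on each level.

The algorithm uses bins $B_j$ for $j\ge0$, bins $G_i$ for $i\ge1$, and
bins $L_Z$ for blocks $Z$. Each is opened when it gets its first item.
Let $V$ be the total weight of the risky items seen so far. Both $V$ and
the saturation of blocks always take the incoming item into account.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\bf Quota Fit (QF) with origin $x$:}
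\begin{compactenum}
\item Pack the safe items by Next Fit, in bins used for nothing else.
\end{compactenum}
For a risky item, let $T_h$ be its top block and let $j=\alpha(V+1)$.
Use the first rule that applies.
\begin{compactenum}
\setcounter{enumi}{1}
\item If $j\le h$, put the item into $B_j$.
\item If $T_h$ is not saturated, put the item into $B_h$.
\item Let $Z$ be the smallest saturated block to which the item belongs,
and let $i$ be its level. If $V\le\lo(Z)$, put the item into $G_i$.
Otherwise put it into $L_Z$.
\end{compactenum}
}}
\end{center}

The purpose of the second rule is to bound the number of bins also in
terms of the number of items.

\begin{theorem}\label{thm:QF}
Let $K\ge1$ and let $S$ be an $x$-narrow sequence. Suppose that $x=0$, or
$S$ has at most $K$ items, or all fragilities in $S$ are at most $Kx$.
Then Quota Fit with origin $x$ creates a feasible packing of $S$ with at
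most $4\alpha(K)+13$ bins.
\end{theorem}

\begin{proof}
We start with the safe items. Suppose that there are some, and let $f$
be their smallest fragility. Then $\tau_x(S)<2f$, and narrowness gives
$w(S)<6f$. As in the proof of Lemma~\ref{l:NF}, any two consecutive bins
of Next Fit weigh more than $f$. So there are no six disjoint such pairs,
and the safe items occupy at most $11$ bins. This settles the case $x=0$.
From now on let $x=1$.

The definition of a risky item immediately gives the following property:
\begin{equation}\label{eq:risky}
\text{when a risky item of fragility $f$ arrives, no block contained in
$[1,2f)$ is saturated.}
\end{equation}
The block of level $0$ containing $f$ is $[p,2p)$ for some $p\le f$, so it
is not saturated. Thus the block $Z$ in the fourth rule has level
$i\ge1$, and the algorithm is well defined. Next we check that no item
breaks.

\begin{claim}
All bins $B_j$, $G_i$ and $L_Z$ are feasible.
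\end{claim}

\begin{proof}
We treat the three kinds of bins in turn.
\begin{compactitem}
\item Every item in $B_j$ belongs to a top block $T_h$ with $h\ge j$, so
its fragility is at least $a_j$. Whenever the second rule puts an item
into $B_j$, we have $V\le a_j-1$. Hence this rule contributes weight at
most $a_j-1$. The third rule adds only items of $T_j$, and only while
$T_j$ is not saturated, so it contributes at most $1$. The load is at
most $a_j$.

\item Suppose that an item of fragility $f$ with block $Z$ is being put
into $G_i$. Consider an earlier item of $G_i$, with block $Z'$. The block
$Z'$ is saturated, so $f<\hi(Z')$ by~(\ref{eq:risky}). The blocks $Z$ and
$Z'$ have the same level, thus they are equal or disjoint, and it follows
that $\lo(Z)\le\lo(Z')$. Therefore all items of $G_i$, including the new
one, have fragility at least $\lo(Z)$. The new load is at most
$V\le\lo(Z)$.

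\item Every item in $L_Z$ has fragility at least $\lo(Z)$. When it is
packed, the child of $Z$ to which it belongs is not saturated, by the
minimality of $Z$. So each child contributes weight at most $1$ to $L_Z$.
There are $\lo(Z)$ children, hence the load is at most $\lo(Z)$.\qedhere
\end{compactitem}
\end{proof}

It remains to count the bins. This is the second place where we use
narrowness.

\begin{claim}\label{c:twoPerLevel}
For each $i\ge1$, the bin $L_Z$ is opened for at most two blocks $Z$ of
level $i$.
\end{claim}

\begin{proof}
If $L_Z$ is opened, then $\lo(Z)<V\le w(S)$ at that time. Moreover, $Z$ is
saturated, so $\tau_1(S)<\hi(Z)$. Therefore
\[
\lo(Z)<w(S)<3\hi(Z).
\]
Suppose that this holds for three blocks $Z_1,Z_2,Z_3$ of level $i$,
listed from left to right. Then
\[
w(S)>\lo(Z_3)\ge\hi(Z_2)\ge4\lo(Z_2)\ge4\hi(Z_1)>w(S),
\]
a contradiction.
\end{proof}

\begin{claim}\label{c:indices}
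The second rule is used only with $j\le\alpha(K)+1$. The third and the
fourth rule are used only with $h\le\alpha(K)$.
\end{claim}

\begin{proof}
The second rule is used when $j\le h$ and the other two when $h<j$. So it
suffices to show that $j\le\alpha(K)+1$ or $h\le\alpha(K)$. If $S$ has at
most $K$ items, then $V\le K$, because risky items weigh at most $1$. By
(\ref{eq:growth}) we get $j\le\alpha(K+1)\le\alpha(K)+1$. If all
fragilities are at most $K$, then $a_h\le K\le a_{\alpha(K)}$, so
$h\le\alpha(K)$.
\end{proof}

A block inside $T_h$ has level at most $h$. By Claims~\ref{c:twoPerLevel}
and~\ref{c:indices}, the algorithm opens at most $\alpha(K)+2$ bins
$B_j$, at most $\alpha(K)$ bins $G_i$ and at most $2\alpha(K)$ bins $L_Z$.
With the $11$ bins for safe items, the total is at most $4\alpha(K)+13$.
\end{proof}

\section{Algorithms for Arbitrary Sequences}

\subsection{Lower Bound for All Online Algorithms}\label{sec:genLB}

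Theorem~\ref{thm:twoBins} gives a ratio of about $\alpha(K)/2$ for
$n,k\le K$. We now concatenate rounds of increasing scales. Consecutive
rounds can share a bin in the optimum, which doubles the bound. The
concatenation also shows that the loss recurs for every bin of the
optimum.

\begin{theorem}\label{thm:manyRounds}
For all integers $r\ge2$, $m\ge1$ and every deterministic or randomized
online algorithm there is a sequence of unit-weight items with integer
fragilities such that
\[
n,k\le(a_{r+2})^m,\qquad\OPT\le m+1,\qquad\ALG\ge m(r-1).
\]
\end{theorem}

\begin{proof}
Let $u_1=1$. For $j=1,\dots,m$ send a round with scale $u_j$, and let
$u_{j+1}$ be its final scale.

For $j=1,\dots,m+1$, the $j$-th offline bin takes the pins of round $j$
(if $j\le m$) and the items of round $j-1$ that are not pins (if
$j\ge2$). By Lemma~\ref{l:roundOff}(i) and (ii), it contains at most
$8r^2u_j$ items, each of fragility at least $8r^2u_j$. Thus $\OPT\le m+1$.

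Lemma~\ref{l:roundOff}(iii) gives $u_j\le(a_{r+2})^{j-1}$, so all
fragilities lie between $1$ and $(a_{r+2})^m$. The scales at least double
in each round, hence
\[
n\le\sum_{j=1}^m4r^2u_{j+1}\le8r^2u_{m+1}\le u_ma_{r+2}\le(a_{r+2})^m .
\]

Finally, consider a deterministic algorithm and start with no marked
bins. The conclusion of Lemma~\ref{l:roundOn} for one round is its
assumption for the next one. So we can apply the lemma to each round,
conditioned on the previous rounds, and at least $m(r-1)$ bins are marked
in expectation. Averaging as in the proof of Theorem~\ref{thm:twoBins}
gives a fixed input with $\ALG\ge m(r-1)$, also for a randomized algorithm.
\end{proof}

\begin{corollary}\label{cor:ratio}
For every $K\ge1$, the absolute competitive ratio of any deterministic or
randomized online algorithm on unit-weight inputs with $n,k\le K$ is at
least $\alpha(K)-6$.
\end{corollary}

\begin{proof}
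We may assume that $\alpha(K)\ge6$. Let $r=m=\alpha(K)-4$. Then
$K>a_{r+3}\ge(a_{r+2})^m$ by~(\ref{eq:growth}).
Theorem~\ref{thm:manyRounds} gives the ratio
$r(r-1)/(r+1)>r-2=\alpha(K)-6$.
\end{proof}

\subsection{\texorpdfstring{$O(\alpha(\min\{n,k\}))$}{O(alpha(min(n,k)))}-competitive Algorithm}\label{sec:genUB}

We reduce the general problem to narrow sequences. The algorithm keeps
an ordered partition of the fragilities into \textit{segments}
$[x_1,x_2),\dots,[x_s,x_{s+1})$, where
$0=x_1\le x_2\le\dots\le x_{s+1}=\infty$. Some segments may be empty
intervals. Each segment runs its own copy of Quota Fit with its own bins,
and the origin of this copy is the left endpoint of the segment. When the
items of a segment cease to be narrow, we cut the segment in two and
restart in both parts. Each cut raises the lower bound of
Lemma~\ref{l:chain} by one.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
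{\bf Split-QF:}
Start with the single segment $[0,\infty)$. For an incoming item $e$, let
$[x,x')$ be the segment containing its fragility. Let $S$ consist of $e$
and of all items that this segment has received since its creation.
\begin{compactenum}
\item If $S$ is $x$-narrow, pack $e$ by the segment's copy of Quota Fit.
\item Otherwise put $e$ alone into a new bin. Let $y=\tau_x(S)$ and
replace the segment by two new segments $[x,y)$ and $[y,x')$. Both start
with no items and with a fresh copy of Quota Fit. The bins of the old
segment are never used again.
\end{compactenum}
}}
\end{center}

\begin{theorem}\label{thm:main}
On every input, Split-QF creates a feasible packing with at most
$(8\alpha(\min\{n,k\})+27)\cdot\OPT$ bins.
\end{theorem}

\begin{proof}
Let $K=\min\{n,k\}$. By Lemma~\ref{l:split}, the value $y$ in the second
case is the fragility of an item of $S$. Hence $x\le y<x'$ and the
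algorithm is well defined. It also follows that every origin $x$ is zero
or the fragility of an input item. In the latter case all fragilities are
at most $kx$. Each copy of Quota Fit gets an $x$-narrow sequence of at most
$n$ items. By Theorem~\ref{thm:QF}, it packs them feasibly into at most
$4\alpha(K)+13$ bins.

Let $s$ be the number of segments at the end. We claim that $s\le\OPT$.
For $s=1$ this is trivial. Otherwise every final segment was created by a
cut. When $[x,x')$ is cut at $y$, take the partition $S=S'\cup S''$ from
Lemma~\ref{l:split}. Call $S'$ the \textit{witness} of $[x,y)$ and $S''$ the
witness of $[y,x')$. The weight of a witness exceeds the left endpoint of
its segment, and the fragilities in it are at most the right endpoint.
Every item is received by exactly one segment, so the sets $S$ in different
cuts are disjoint. Thus all witnesses are pairwise disjoint.
Lemma~\ref{l:chain}, applied to the witnesses of the final segments, gives
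$s\le\OPT$.

There were $s-1$ cuts, each of which used one bin, and $2s-1$ segments
existed during the whole run. Altogether
\[
\ALG\le(2s-1)(4\alpha(K)+13)+(s-1)\le(8\alpha(K)+27)\cdot\OPT.\qedhere
\]
\end{proof}

By Corollary~\ref{cor:ratio} and Theorem~\ref{thm:main}, the optimal
absolute ratio lies between $\alpha(K)-6$ and $8\alpha(K)+27$ on each of
the three classes of inputs given by $n\le K$, by $k\le K$, and by
$\min\{n,k\}\le K$. This holds with or without randomization, and for
unit or arbitrary weights.

\subsection{Constant Ratio with an Additive Term}\label{sec:additive}

For fixed $k$ a constant asymptotic ratio is possible~\cite{CCYZZ}, since
the dependence on $k$ can be moved into the additive term. We determine how
large this term has to be. The upper bound is the standard classification
argument, which we include for comparison.

\begin{proposition}
There is a deterministic online algorithm with
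$\ALG\le4\cdot\OPT+\log_2k+2$.
\end{proposition}

\begin{proof}
For each integer $j$, pack the set $S_j$ of items with fragility in
$[2^j,2^{j+1})$ by a separate copy of Next Fit. Let $\sigma_j$ be the sum of
$w/f$ over $S_j$. By Lemma~\ref{l:NF}, the set $S_j$ takes at most
$2w(S_j)/2^j+1\le4\sigma_j+1$ bins. At most $\log_2k+2$ of the sets are
non-empty, and $\sum_j\sigma_j\le\OPT$ by Observation~\ref{o:volume}.
\end{proof}

One might hope that a larger constant in place of $4$ would allow a much
smaller additive term, such as $\log\log k$ or $\log^*k$. This is not the
case.

\begin{proposition}
For every $R\ge1$ there is a constant $C>1$ with the following property. If
$K\ge C$ and a deterministic or randomized online algorithm satisfies
$\ALG\le R\cdot\OPT+\beta$ on all unit-weight inputs with $n,k\le K$, then
$\beta\ge\lfloor\log_CK\rfloor$.
\end{proposition}

\begin{proof}
Let $r=\lceil2R\rceil+2$, $C=a_{r+2}$ and $m=\lfloor\log_CK\rfloor\ge1$. The
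input from Theorem~\ref{thm:manyRounds} shows that
$\beta\ge m(r-1)-R(m+1)\ge m(2R+1)-2Rm=m$.
\end{proof}

\section*{Conclusions and Open Problems}

Online Bin Packing with Fragile Objects has no constant competitive
algorithm, and its optimal ratio is $\Theta(\alpha(\min\{n,k\}))$. Neither
randomization nor the restriction to unit weights changes this order. Nor
does it help to know upper bounds on $n$ and $k$ in advance.

We have not determined the factor in front of $\alpha$; our results place
it between $1$ and $8$. The upper bound pays for four bins per level in
Quota Fit and for two copies of Quota Fit per bin of the optimum. Is the
optimal ratio on inputs with $k\le K$ equal to $\alpha(K)+O(1)$?

The hard inputs are enormous, and $\alpha$ is at most $3$ for every input
that can occur in practice. For applications it would therefore be more
useful to reduce the additive constant in Theorem~\ref{thm:main} and to
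find the exact ratios for small values of $k$.

\end{document}
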